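\documentclass[leqno,10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Spectrum of minimal submanifolds with slow density growth]{The spectrum of minimal submanifolds with slow density growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi:M^m\to N^n$ be a proper minimal immersion into a manifold with a pole and radial curvature at most $-k\le 0$. Lima, Mari, Montenegro and Vieira proved that $M$ has spectrum $[(m-1)^2k/4,+\infty)$ if its density grows subexponentially ($k>0$) or sub-polynomially ($k=0$) along a sequence, and if $N$ is asymptotically pinched to a space form. We give a short proof, based on one explicit test function and on integration by parts. It covers $k=0$ and $k>0$ at once and needs no lower bound on the curvature of $N$.
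\end{abstract}

\maketitle

\section{Introduction}

Let $N^n$ be a Riemannian manifold with a pole $\bar o$, and let $\bar\rho$ be the distance from $\bar o$. We assume that the sectional curvature of the planes containing $\bar\nabla\bar\rho$ satisfies
\begin{equation}\label{curv}
\bar K_\rad\le -k\le 0
\end{equation}
for some constant $k$. Given a proper minimal immersion $\varphi:M^m\to N^n$ of a manifold without boundary, write $r\doteq\bar\rho\circ\varphi$. The density function of $M$ is
\[
\Theta(s)\doteq\frac{\vol(\{r<s\})}{V_k(s)},
\]
where $V_k(s)$ is the volume of a ball of radius $s$ in the $m$-dimensional space form of curvature $-k$. This note concerns the way $\Theta$ determines the spectrum $\sigma(M)$ of $-\Delta$ on $L^2(M)$.

The inclusion $\sigma(M)\subset[(m-1)^2k/4,+\infty)$ is an estimate of McKean type \cite{McKean}, due for submanifolds to Cheung and Leung \cite{CheungLeung} and to Bessa and Montenegro \cite{BM}. The opposite inclusion calls for approximate eigenfunctions. These are usually built by cutting off an oscillating function of a distance, or of a more general exhaustion, as in the criteria of Donnelly \cite{Donnelly} and of Elworthy and Wang \cite{EW}. The difficulty is to show that the gradient and the Laplacian of the exhaustion are close, on average, to their values in the model.

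Lima, Mari, Montenegro and Vieira \cite[Theorem 1]{LMMV} achieved this under a growth condition on $\Theta$, with no assumption on the curvature or the topology of $M$. Besides \eqref{curv}, they required that $\bar K_\rad\ge-G(\bar\rho)$, where the function $sG(s)$ (if $k=0$) or $G(s)-k$ (if $k>0$) either tends to zero or is integrable at infinity. Later work has dealt with the bottom of the essential spectrum \cite{BGP}, with singular area-minimizing hypersurfaces of hyperbolic space \cite{Kokarev}, and with non-minimal submanifolds under other asymptotic hypotheses \cite{Kokarev2,DLZ}. As far as we know, the original proof of \cite[Theorem 1]{LMMV} has remained the only one.

We reprove that theorem in the following form, from which the lower curvature bound is absent.

\begin{theorem}\label{main}
Let $N^n$ have a pole and satisfy \eqref{curv}, and let $\varphi:M^m\to N^n$ be a proper minimal immersion. Suppose that
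\begin{equation}\label{growth}
\begin{array}{ll}
\displaystyle\liminf_{s\to+\infty}\frac{\log\Theta(s)}{s}=0&\qquad\text{if }\,k>0,\\[0.4cm]
\displaystyle\liminf_{s\to+\infty}\frac{\log\Theta(s)}{\log s}=0&\qquad\text{if }\,k=0.
\end{array}
\end{equation}
Then
\begin{equation}\label{spec}
\sigma(M)=\left[\frac{(m-1)^2k}{4},+\infty\right).
\end{equation}
\end{theorem}

The sufficient condition for finite density in \cite[Theorem 2]{LMMV} is an independent result, which we do not discuss.

When $k>0$, a few more lines show that the bottom of the spectrum alone decides whether \eqref{spec} holds.

\begin{theorem}\label{bottom}
Let $N^n$ have a pole and satisfy \eqref{curv} with $k>0$. Let $\varphi:M^m\to N^n$, $m\ge2$, be a complete minimal immersion, not necessarily proper. If $\inf\sigma(M)=(m-1)^2k/4$, then \eqref{spec} holds.
\end{theorem}

This should be compared with a theorem of Mari, Ranieri, Sampaio and Vit\'orio \cite{MRSV}. They obtain the same half-line when the Ricci curvature is suitably bounded from \emph{below} and the bottom of the spectrum is as \emph{large} as possible.

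Let us outline the proof of Theorem \ref{main}. The argument in \cite{LMMV} has four parts: an ODE analysis of the pinching conditions, a transversality lemma for the coarea formula, a sharpened monotonicity formula, and a proof by contradiction with three radii that ends in a different differential inequality for each of the cases $k=0$ and $k>0$. We use none of these, because of two changes.

First, we measure the error of an approximate eigenfunction in $H^{-1}$ instead of $L^2$. The excess of the Laplacian of a smoothed distance over its model value is non-negative, so the divergence theorem controls it, and no upper bound for it is needed (Proposition \ref{criterion}). Second, we take as amplitude a power just beyond the critical one, minus a constant. A single integration by parts then gives the required average gradient estimate. The only remainder is a multiple of the volume of one extrinsic ball, which is exactly what \eqref{growth} controls.

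The individual devices have precedents. For Weyl's criterion in the dual of the form domain, see Krej\v{c}i\v{r}\'{\i}k and Lu \cite{KL}, who also recount its history, and Charalambous and Lu \cite{CL}; the part we need is proved below. Turning a one-sided bound on a Laplacian into an integral bound is an idea of J. Wang \cite{Wang}, developed in \cite{LZ,CL}. Slightly supercritical weights are those of Brooks' estimate \cite{Brooks}; see also \cite{Higuchi}. Inequality \eqref{first} below is a weighted form of the computation behind the classical monotonicity formula \cite{Simon,Anderson}. The insight that minimality and \eqref{growth} force $|\nabla r|$ to be close to $1$ on average belongs to \cite{LMMV}.

\section{Preliminaries}

Integrals are taken over $M$, and $\|\cdot\|$ is the $L^2$-norm. The metric $\langle\,,\,\rangle$ of $M$ is extended to complex vectors \emph{bilinearly}. We denote by $\lip_c(M)$ the space of compactly supported Lipschitz functions. It is contained in $H^1_0(M)$, the closure of $C_c^\infty(M)$ in the norm $\|v\|_{H^1}\doteq\|v\|+\|\nabla v\|$.

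A properly immersed submanifold of $N$ is complete. On a complete manifold, $-\Delta$ has a unique self-adjoint extension, whose domain $\mathrm{Dom}(\Delta)$ lies in $H^1_0(M)$. We have $\int\langle\nabla u,\nabla v\rangle=-\int u\Delta v$ for $u\in H^1_0(M)$ and $v\in\mathrm{Dom}(\Delta)$, and $\inf\sigma(M)$ is the infimum of $\|\nabla v\|^2/\|v\|^2$ over nonzero real $v\in C_c^\infty(M)$.

\subsection{Target spaces}
If $k>0$, multiplying the metric of $N$ by $k$ divides the curvature and $\sigma(M)$ by $k$, and replaces $\Theta(s)$ with $\Theta(s/\sqrt k)$. We may therefore assume from now on that
\[
k\in\{0,1\}.
\]
Put $\sn_0(t)\doteq t$ and $\sn_1(t)\doteq\sinh t$, and let $(\,,\,)$ be the metric of $N$. The curvature enters only through the Hessian comparison theorem \cite[Theorem 2.3]{PRS}: condition \eqref{curv} implies
\begin{equation}\label{hess}
\overline{\Hess}(\bar\rho)\ge\frac{\sn_k'(\bar\rho)}{\sn_k(\bar\rho)}\Big((\,,\,)-\di\bar\rho\otimes\di\bar\rho\Big)\qquad\text{on }\,N\setminus\{\bar o\}.
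\end{equation}

\subsection{A smoothed extrinsic distance}
Define functions $w\ge1$ and $f$ on $M$ by
\begin{equation}\label{wf}
\begin{array}{lll}
w\doteq\sqrt{1+r^2},&\quad f\doteq w&\qquad\text{if }\,k=0,\\[0.1cm]
w\doteq\cosh r,&\quad f\doteq\log w&\qquad\text{if }\,k=1.
\end{array}
\end{equation}
They are smooth functions of $r^2$, hence smooth on $M$, and $\nabla w=w^k\nabla f$.

\begin{lemma}\label{lemf}
If $N$ satisfies \eqref{curv} and $\varphi$ is minimal, then
\begin{equation}\label{lapf}
1-|\nabla f|^2\ge w^{-2},\qquad \Delta f\ge w^{k-1}\big(m-|\nabla f|^2\big).
\end{equation}
In particular, $|\nabla f|\le1$ and $\Delta f\ge(m-1)k$.
\end{lemma}

\begin{proof}
Write $w=W(r)$ and $f=F(r)$. For both values of $k$ we have $F'=\sn_k/W$ and $\sn_k'=W^k$, and
\[
1-(F')^2=W^{-2},\qquad F''=W^{k-1}\big(1-(F')^2\big),\qquad F'\,\frac{\sn_k'}{\sn_k}=W^{k-1}.
\]
The first of these three identities gives the gradient bound. By the other two and \eqref{hess}, the function $\bar f\doteq F(\bar\rho)$ satisfies
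\[
\overline{\Hess}(\bar f)=F''\,\di\bar\rho\otimes\di\bar\rho+F'\,\overline{\Hess}(\bar\rho)\ge W^{k-1}\Big((\,,\,)-\di\bar f\otimes\di\bar f\Big).
\]
The resulting inequality extends to $\bar o$ by continuity. Since $\varphi$ is minimal, $\Delta f$ is the trace of $\overline{\Hess}(\bar f)$ on $TM$, and \eqref{lapf} follows.
\end{proof}

\section{A condition for the spectrum to be a half-line}

The next result is intrinsic. Note that it asks for no upper bound on $\Delta f$.

\begin{proposition}\label{criterion}
Let $M$ be complete, and let $f\in C^\infty(M)$ and a constant $b\ge0$ satisfy
\[
q\doteq1-|\nabla f|^2\ge0,\qquad E\doteq\Delta f-2b\ge0.
\]
Suppose that for each $\delta\in(0,1)$ there is a nonzero real $\psi\in\lip_c(M)$ with
\begin{equation}\label{test}
\|\nabla\psi+b\psi\nabla f\|\le\delta\|\psi\|,\qquad\|\sqrt q\,\psi\|\le\delta\|\psi\|.
\end{equation}
Then $\sigma(M)=[b^2,+\infty)$.
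\end{proposition}

\begin{proof}
For $v\in C_c^\infty(M)$, integration by parts and $|\nabla f|\le1$ give
\begin{equation}\label{Ev}
2b\|v\|^2+\int E|v|^2=\int|v|^2\Delta f\le2\|v\|\,\|\nabla v\|.
\end{equation}
Hence $\|\nabla v\|\ge b\|v\|$, so that $\sigma(M)\subset[b^2,+\infty)$.

Now take $\psi$ as in \eqref{test} with $\|\psi\|=1$, and set $X\doteq\nabla\psi+b\psi\nabla f$. The same integration by parts gives
\begin{equation}\label{Epsi}
\int E\psi^2=-2\int\psi\langle X,\nabla f\rangle-2b\int q\psi^2\le2\delta.
\end{equation}
Fix $\lambda=b^2+\beta^2$ with $\beta\in\R$, and define
\[
z\doteq b+i\beta,\qquad u\doteq e^{-i\beta f}\psi,\qquad Y\doteq e^{-i\beta f}X.
\]
Then $\nabla u=Y-zu\nabla f$ and $\lambda=z(2b-z)$. For $v\in C_c^\infty(M)$,
\begin{align*}
\int\langle\nabla u,\nabla v\rangle
&=\int\langle Y,\nabla v\rangle+z\int v\,\diver(u\nabla f)\\
&=\int\langle Y,\nabla v+zv\nabla f\rangle+\int z\big(\Delta f-z|\nabla f|^2\big)uv.
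\end{align*}
Since $z(\Delta f-z|\nabla f|^2)=\lambda+z^2q+zE$, this reads
\[
\int\big(\langle\nabla u,\nabla v\rangle-\lambda uv\big)=\int\langle Y,\nabla v+zv\nabla f\rangle+z^2\int quv+z\int Euv.
\]
By \eqref{test} and $0\le q\le1$, the first two integrals on the right have modulus at most $\delta(1+|z|)\|v\|_{H^1}$ and $\delta\|v\|$, respectively. For the third, $E\ge0$ allows us to apply the Cauchy--Schwarz inequality, followed by \eqref{Epsi} and \eqref{Ev}:
\[
\left|\int Euv\right|\le\left(\int E\psi^2\right)^{1/2}\left(\int E|v|^2\right)^{1/2}\le\sqrt{2\delta}\,\|v\|_{H^1}.
\]
Therefore, with $C$ depending only on $\lambda$,
\begin{equation}\label{weak}
\left|\int\big(\langle\nabla u,\nabla v\rangle-\lambda uv\big)\right|\le C\sqrt\delta\,\|v\|_{H^1}.
\end{equation}
By density, \eqref{weak} holds for all $v\in H^1_0(M)$.

Suppose that $d\doteq\dist(\lambda,\sigma(M))>0$, and choose $v\doteq(-\Delta-\lambda)^{-1}\bar u$. The left-hand side of \eqref{weak} is then $\|u\|^2=1$. On the other hand,
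\[
\|v\|\le\frac1d,\qquad\|\nabla v\|^2=\int(\lambda v+\bar u)\bar v\le\frac{\lambda}{d^2}+\frac1d,
\]
so $\|v\|_{H^1}$ is bounded independently of $\delta$. For small $\delta$ this contradicts \eqref{weak}. Hence $\lambda\in\sigma(M)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w,f$ be as in \eqref{wf}, and put $b\doteq(m-1)k/2$ and $q\doteq1-|\nabla f|^2$. By Lemma \ref{lemf} and Proposition \ref{criterion}, it is enough to find functions satisfying \eqref{test}.

Fix $\eps\in(0,1/2]$ and set
\[
a\doteq\frac{m-k}{2}+\eps\le m.
\]
For $s>0$, let $R$ be the value of $w$ corresponding to $r=s$, so that $\{w<R\}=\{r<s\}$. Define
\[
\psi\doteq\big(w^{-a}-R^{-a}\big)_+,\qquad\tau\doteq R^{-a}\,1_{\{w<R\}}.
\]
Since $\varphi$ is proper, $\psi\in\lip_c(M)$. Moreover,
\begin{equation}\label{grad}
\nabla\psi=-a(\psi+\tau)\,w^{k-1}\nabla f\qquad\text{a.e. on }\,M.
\end{equation}

We first choose $s$. With $C$ denoting constants that depend only on $m$, we have $V_k(s)\le Cs\,\sn_k(s)^{m-1}\le CsR^{m-1}$, and so
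\[
\|\tau\|^2=R^{-2a}\,\Theta(s)V_k(s)\le
\begin{cases}
C\,\Theta(s)\,s^{-2\eps}&\text{if }\,k=0,\\
C\,\Theta(s)\,s\,(\cosh s)^{-2\eps}&\text{if }\,k=1.
\end{cases}
\]
By \eqref{growth}, the right-hand side tends to zero along a divergent sequence. On the other hand, $\|\psi\|$ is non-decreasing in $s$, and positive for large $s$. We can thus fix $s$ such that $\psi\not\equiv0$ and
\begin{equation}\label{tau}
\|\tau\|\le\eps\|\psi\|.
\end{equation}

Next, \eqref{lapf} and $\nabla w=w^k\nabla f$ give
\[
\diver\big(w^{1-k}\nabla f\big)=w^{1-k}\Delta f+(1-k)|\nabla f|^2\ge m-k|\nabla f|^2.
\]
Multiplying by $\psi^2$, integrating by parts and using \eqref{grad}, we obtain
\begin{equation}\label{first}
\int\psi^2\big(m-k|\nabla f|^2\big)\le2a\int\psi(\psi+\tau)|\nabla f|^2.
\end{equation}
Since $2a+k=m+2\eps$, \eqref{first} and \eqref{tau} yield
\[
m\|\psi\|^2\le(m+2\eps)\int(1-q)\psi^2+2a\eps\|\psi\|^2.
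\]
Rearranging,
\begin{equation}\label{qsmall}
\int q\psi^2\le\frac{2(1+a)\eps}{m+2\eps}\,\|\psi\|^2\le4\eps\|\psi\|^2.
\end{equation}

Finally, \eqref{grad} implies
\[
|\nabla\psi+b\psi\nabla f|\le\big|b-aw^{k-1}\big|\,\psi+a\tau.
\]
The coefficient $|b-aw^{k-1}|$ equals $\eps$ if $k=1$. If $k=0$ it equals $a/w$, which is at most $a\sqrt q$ by \eqref{lapf}. In either case, \eqref{tau} and \eqref{qsmall} give
\[
\|\nabla\psi+b\psi\nabla f\|\le\eps\|\psi\|+a\|\sqrt q\,\psi\|+a\|\tau\|\le4m\sqrt\eps\,\|\psi\|.
\]
Together with \eqref{qsmall}, this is \eqref{test} with $\delta=4m\sqrt\eps$. Since $\eps$ can be taken arbitrarily small, the theorem is proved. \qed

\section{Proof of Theorem \ref{bottom}}

We may assume that $k=1$. Lemma \ref{lemf} does not use properness, so $f=\log\cosh r$ and $b=(m-1)/2>0$ satisfy $q\ge0$ and $E\ge0$, in the notation of Proposition \ref{criterion}. For real $\psi\in C_c^\infty(M)$, expanding the square and integrating by parts gives
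\[
\|\nabla\psi+b\psi\nabla f\|^2+b^2\int q\psi^2+b\int E\psi^2=\|\nabla\psi\|^2-b^2\|\psi\|^2.
\]
If $\inf\sigma(M)=b^2$, the right-hand side can be made arbitrarily small with $\|\psi\|=1$. The three terms on the left are non-negative, so \eqref{test} can be met for every $\delta$, and Proposition \ref{criterion} gives \eqref{spec}. \qed

\begin{thebibliography}{99}

\bibitem{Anderson} M.T. Anderson, \emph{Complete minimal varieties in hyperbolic space}. Invent. Math. 69 (1982), 477--494.

\bibitem{BGP} G.P. Bessa, V. Gimeno and P. Polymerakis, \emph{The spectrum of the Laplacian and volume growth of proper minimal submanifolds}. Math. Z. 301 (2022), 2761--2770.

\bibitem{BM} G.P. Bessa and J.F. Montenegro, \emph{Eigenvalue estimates for submanifolds with locally bounded mean curvature}. Ann. Global Anal. Geom. 24 (2003), 279--290.

\bibitem{Brooks} R. Brooks, \emph{A relation between growth and the spectrum of the Laplacian}. Math. Z. 178 (1981), 501--508.

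\bibitem{CL} N. Charalambous and Z. Lu, \emph{On the spectrum of the Laplacian}. Math. Ann. 359 (2014), 211--238.

\bibitem{CheungLeung} L.-F. Cheung and P.-F. Leung, \emph{Eigenvalue estimates for submanifolds with bounded mean curvature in the hyperbolic space}. Math. Z. 236 (2001), 525--530.

\bibitem{DLZ} Y. Dong, H. Lin and W. Zhang, \emph{Spectral Bernstein theorems for submanifolds in Euclidean spaces}. arXiv:2605.21370.

\bibitem{Donnelly} H. Donnelly, \emph{Exhaustion functions and the spectrum of Riemannian manifolds}. Indiana Univ. Math. J. 46 (1997), 505--527.

\bibitem{EW} K.D. Elworthy and F.-Y. Wang, \emph{On the essential spectrum of the Laplacian on Riemannian manifolds}. In: Recent developments in stochastic analysis and related topics, World Scientific, 2004.

\bibitem{Higuchi} Y. Higuchi, \emph{A remark on exponential growth and the spectrum of the Laplacian}. Kodai Math. J. 24 (2001), 42--47.

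\bibitem{Kokarev} G. Kokarev, \emph{Remarks on the spectra of minimal hypersurfaces in the hyperbolic space}. arXiv:2312.02947.

\bibitem{Kokarev2} G. Kokarev, \emph{On the essential spectra of submanifolds in the hyperbolic space}. arXiv:2412.15155.

\bibitem{KL} D. Krej\v{c}i\v{r}\'{\i}k and Z. Lu, \emph{Location of the essential spectrum in curved quantum layers}. J. Math. Phys. 55 (2014), 083520; arXiv:1211.2541.

\bibitem{LMMV} B.P. Lima, L. Mari, J.F. Montenegro and F.B. Vieira, \emph{Density and spectrum of minimal submanifolds in space forms}. Math. Ann. 366 (2016), 1035--1066; arXiv:1407.5280.

\bibitem{LZ} Z. Lu and D. Zhou, \emph{On the essential spectrum of complete non-compact manifolds}. J. Funct. Anal. 260 (2011), 3283--3298.

\bibitem{MRSV} L. Mari, M. Ranieri, E. Sampaio and F. Vit\'orio, \emph{Spectral rigidity of manifolds with Ricci bounded below and maximal bottom spectrum}. arXiv:2506.19020.

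\bibitem{McKean} H.P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}. J. Differential Geom. 4 (1970), 359--366.

\bibitem{PRS} S. Pigola, M. Rigoli and A.G. Setti, \emph{Vanishing and finiteness results in geometric analysis}. Progress in Mathematics 266, Birkh\"auser, 2008.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}. Proceedings of the Centre for Mathematical Analysis 3, Australian National University, 1983.

\bibitem{Wang} J. Wang, \emph{The spectrum of the Laplacian on a manifold of nonnegative Ricci curvature}. Math. Res. Lett. 4 (1997), 473--479.

\end{thebibliography}

\end{document}
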